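# The failure of packing stability by counting monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristofaro-Gardiner and Hind proved that an unbounded concave toric domain $X_f$ of finite volume cannot be fully packed by any number of equal balls. Their proof uses the subleading asymptotics of ECH capacities. We give a short proof that uses no capacities and no Floer theory. It yields a stronger statement: balls of sizes $a_1,\dots,a_n$ fill a volume of at most $\int_0^{a_1+\dots+a_n}f$.

## 1. Introduction

Let $\mu(z,w)=(\pi|z|^2,\pi|w|^2)$ on $\mathbb C^2$. Let $\Delta(a)$ be the triangle with vertices $(0,0)$, $(a,0)$, $(0,a)$. The ball $B(a)=\mu^{-1}(\Delta(a))$ has volume $a^2/2$.

Throughout, $f:[0,\infty)\to(0,\infty)$ is convex and $V=\int_0^\infty f<\infty$. In particular $f$ is strictly decreasing. It need not be differentiable. The *unbounded concave toric domain*
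$$X_f=\mu^{-1}\{(x,y):y\le f(x)\}$$
has volume $V$. The packing number $p_n(\operatorname{int}X_f)$ is the supremum of $na^2/2V$ over all $a$ such that $n$ disjoint copies of $B(a)$ embed symplectically in $\operatorname{int}X_f$.

*Packing stability* is the property that $p_n=1$ for all large $n$. Biran [Bir] proved it for closed rational symplectic four-manifolds, and it was conjectured for all connected symplectic manifolds of finite volume. The main theorem of [CH] disproves this conjecture.

**Theorem** (Cristofaro-Gardiner and Hind [CH, Theorem 1.1]). *For every $n$, we have $p_n(\operatorname{int}X_f)<1$.*

### The known proof

The proof in [CH] has five parts:

1. The ECH capacities $c_k$ of [H1], whose monotonicity rests on Seiberg–Witten theory.
2. Their computation for bounded concave toric domains by weight expansions [CCFHR].
3. An extension of that computation to unbounded domains.
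4. A study of the maximizers of an integer optimization problem, related to [H2, §3], which gives $c_k(X_f)-2\sqrt{Vk}\to-\infty$.
5. A lower bound for the same error term for $n$ equal balls, taken from results on ellipsoids.

As noted in [CH], the elementary capacities of [H3] can be used instead. Their properties are proved by neck stretching and the ECH index inequality, and parts 2–5 are still needed. Further failures of packing stability appear in [CMM] and [E], and [E] proves packing stability for compact connected four-manifolds with smooth boundary. I know of no other proof of the theorem above.

### What is new

For a convex polygon $P\subset\mathbb R^2$, let
$$T(P)=\big(\operatorname{int}P\times\mathbb R^2/\mathbb Z^2,\ dx\wedge d\theta_1+dy\wedge d\theta_2\big).$$
If $P$ lies in the first quadrant, polar coordinates identify $T(P)$ with $\mu^{-1}(\operatorname{int}P)$. Thus $T(\Delta(a))$ is an open subset of $B(a)$ of full volume.

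**Theorem 1.** *Suppose that the balls $B(a_1),\dots,B(a_n)$, or just their subsets $T(\Delta(a_j))$, embed symplectically and disjointly in $\operatorname{int}X_f$. Then*
$$\frac12\sum_{j=1}^n a_j^2\ \le\ \int_0^{a_1+\dots+a_n}f(x)\,dx .$$

For $n$ balls of equal size $a$, the volume constraint gives $na\le\sqrt{2nV}$. Hence
$$p_n(\operatorname{int}X_f)\ \le\ 1-\frac1V\int_{\sqrt{2nV}}^\infty f\ <\ 1 .$$
This is the theorem of Cristofaro-Gardiner and Hind for every $f$ and $n$, now with an explicit gap.

The proof uses none of parts 1–5. We place the balls in a large $\mathbb{CP}^2$, together with a toric piece of the complement. Each of these pieces can be given the complex structure of $(\mathbb C^*)^2$. Gromov's curves then produce a polynomial on each piece, and we count its monomials.

The new points are the inequality of Theorem 1, the direct proof of Lemma 2 below, and the row count in §4, which replaces weight expansions and asymptotics. Sections 2–4 contain the whole proof. Section 5 derives the other packing obstructions of [CH] from Theorem 1.

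**Credit.** Distributing the point constraints of one curve among disjoint pieces goes back to Gromov [G] and is the basis of [H3]. Adding the complement of a toric domain to a packing is a familiar device; see [CG]. The mixed areas below appear in the lattice formulas for ECH capacities [H1, CG, CCFHR], and their meaning in algebraic geometry is explained in [W, CW]. So the statement of Lemma 2 is close to known results, and the point here is its proof.

## 2. Three classical theorems

Let $\mathbb{CP}^2(R)$ carry the Fubini–Study form for which lines have area $R$. The complement of a line is symplectomorphic to $\operatorname{int}B(R)$.

**Gromov's theorem** [G, 0.2.B]. *For every compatible almost complex structure $J$ on $\mathbb{CP}^2(R)$, any $d(d+3)/2$ points lie on a closed, possibly reducible, $J$-holomorphic curve of total degree $d$, and so of area $Rd$.*

Gromov treats generic points, and the general case follows by Gromov compactness. The statement in this form is recorded in [H3, proof of Theorem 4.1]. It is our only input from symplectic topology.

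An *analytic curve* will mean a closed complex analytic subset of pure dimension one, possibly empty.

**Bishop's theorem** ([Bi]; see [Ch, §§15.5, 16.1, 18.3]).

*(a) In a Kähler manifold, a sequence of analytic curves of bounded area has a subsequence that converges, locally in the Hausdorff sense, to an analytic curve. The area of the limit is at most the lower limit of the areas along this subsequence.*

*(b) An analytic curve of finite area in the complement of finitely many hyperplanes in $\mathbb{CP}^N$ has analytic closure. By Chow's theorem, this closure is algebraic.*

For a convex polygon $P$ and a finite nonempty set $S\subset\mathbb Z^2$, define the mixed area
$$M(P,S)=\sum_{e}\ \max_{s\in S}\,\langle \nu_e,s\rangle .$$
Here $e$ runs over the edges of $P$, and $\nu_e$ is the outer normal with the same length as $e$. Since $\sum_e\nu_e=0$, translating $S$ does not change $M(P,S)$.

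**Bernstein's theorem** [Be, Theorem B]. *Let $F\neq0$ be a Laurent polynomial in $z,w$ whose set of exponents is $S$. Let $G$ be a generic Laurent polynomial with exponents in a convex lattice polygon $P$. Then $F=G=0$ has exactly $M(P,S)$ solutions in $(\mathbb C^*)^2$, counted with multiplicity.*

Bernstein's hypothesis is that, in each direction, the leading parts of $F$ and $G$ have no common zero in $(\mathbb C^*)^2$. This holds for any fixed $F$ and generic $G$. Indeed, the leading part of $G$ is a monomial unless the direction is normal to an edge of $P$. In that case both leading parts are, up to monomial factors, polynomials in one variable, and the generic one avoids the roots of the fixed one.

## 3. Polygons in the projective plane

**Lemma 2.** *Let $P_0,\dots,P_n$ be convex polygons with rational vertices such that the $T(P_j)$ embed symplectically and disjointly in $\mathbb{CP}^2(R)$. Let $d\geq1$ and $k_0,\dots,k_n\ge0$ be integers with $\sum_j k_j=d(d+3)/2$. Then there are finite sets $S_j\subset\mathbb Z^2$ with*
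$$|S_j|>k_j\qquad\text{and}\qquad\sum_{j=0}^n M(P_j,S_j)\le Rd .$$

*Proof.* Multiply $R$ and all the polygons by a suitable integer. We may then assume that each $P_j$ is a lattice polygon containing a unit lattice square.

**A complex structure on each piece.** Let $P$ be one of the polygons, with lattice points $\alpha_0,\dots,\alpha_N$. The map
$$\Phi_P:(\mathbb C^*)^2\to\mathbb{CP}^N,\qquad \zeta\mapsto[\zeta^{\alpha_0}:\dots:\zeta^{\alpha_N}],$$
is a closed embedding into the complement of the coordinate hyperplanes. Let $\omega_P$ be the pullback of the Fubini–Study form for which lines have area $1$. In the coordinates $\zeta_i=e^{\rho_i/2+2\pi\sqrt{-1}\,\theta_i}$,
$$\omega_P=\sum_{i=1}^2 d\Big(\frac{\partial\varphi}{\partial \rho_i}\Big)\wedge d\theta_i,\qquad\text{where }\ \varphi(\rho)=\log\sum_{l=0}^N e^{\langle\alpha_l,\rho\rangle}.$$
The moment map $\nabla\varphi$ is a diffeomorphism from $\mathbb R^2$ onto $\operatorname{int}P$ [F, §4.2]. So we may identify $T(P)$ with the Kähler manifold $((\mathbb C^*)^2,\omega_P)$.

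**A curve in each piece.** In $T(P_j)=(\mathbb C^*)^2$, mark the $k_j$ points
$$(2^r,3^r),\qquad 0\le r<k_j .$$
Exhaust $\bigsqcup_j T(P_j)$ by relatively compact open sets $U_1\subset U_2\subset\cdots$ containing the marked points. Choose compatible almost complex structures $J_i$ on $\mathbb{CP}^2(R)$ that agree on $U_i$ with the complex structure above.

Gromov's theorem gives a $J_i$-holomorphic curve of area $Rd$ through all the marked points. Its intersection with $U_i$ is an analytic curve in $U_i$ of area at most $Rd$. Apply Bishop's theorem (a) on each set of the exhaustion and take a diagonal subsequence. We obtain analytic curves $Z_j\subset T(P_j)$ through the marked points, with
$$\sum_j\operatorname{area}(Z_j)\le Rd .$$

**Its area.** By Bishop's theorem (b), the closure of $\Phi_{P_j}(Z_j)$ is algebraic. So $Z_j$ is the zero set of a square-free Laurent polynomial
$$F_j=\sum_{(u,v)\in S_j}c_{uv}\,z^uw^v,\qquad c_{uv}\neq0,$$
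where $F_j=1$ if $Z_j$ is empty. The area of a projective curve is the number of its intersections with a generic hyperplane. Hyperplanes pull back under $\Phi_{P_j}$ to Laurent polynomials with exponents in $P_j$. By Bernstein's theorem, $\operatorname{area}(Z_j)=M(P_j,S_j)$.

**Its number of monomials.** Since $F_j$ vanishes at the marked points,
$$\sum_{(u,v)\in S_j}c_{uv}\,(2^u3^v)^r=0\qquad(0\le r<k_j).$$
The numbers $2^u3^v$ are distinct. If $|S_j|\le k_j$, the first $|S_j|$ equations would form a nonsingular Vandermonde system, forcing $F_j=0$. Hence $|S_j|>k_j$. ∎

## 4. Proof of Theorem 1

### Step 1. Add the complement to the packing

Both sides of the inequality are continuous in the $a_j$, and any smaller triangle $\Delta(a')$ can be translated into the interior of $\Delta(a_j)$. So we may decrease the $a_j$ slightly and assume that they are rational and that the images lie in a compact set $K\subset\operatorname{int}X_f$.

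Let $(x,y)\in\mu(K)$. There is $x'>x$ with $f(x')>y$. A supporting line of the graph of $f$ at $x'$ has negative slope and passes strictly above $(x,y)$. It still does so after its two intercepts are decreased slightly to rational numbers.

By compactness, $\mu(K)$ lies strictly below the maximum $h$ of finitely many such affine functions, and $h\le f$. The part of the graph of $h$ in the first quadrant is a convex polygonal arc $\gamma$ with rational vertices. It descends from a point $(0,b)$ to a point $(c,0)$.

Fix $t>0$, to be chosen at the end. For $1\le j\le n$ put
$$m_j=\lfloor a_j/t\rfloor,\qquad k_j=\tfrac12m_j(m_j+1),\qquad\text{and let}\quad k=k_1+\dots+k_n .$$
Choose integers
$$d\ge k+b/t,\qquad R>(d+1)(b+c),$$
and put $k_0=d(d+3)/2-k$.

Let $P_0$ be the convex polygon consisting of the points of $\Delta(R)$ with $y\ge h(x)$. Then $T(P_0)$ and $K$ are disjoint subsets of $\operatorname{int}B(R)\subset\mathbb{CP}^2(R)$. Apply Lemma 2 to $P_0$ and $P_j=\Delta(a_j)$, $1\le j\le n$, to obtain sets $S_0,\dots,S_n$.

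### Step 2. Compare degrees

Translate each $S_j$ so that it lies in the first quadrant and meets both axes. Let $d_j=\max_{(u,v)\in S_j}(u+v)$. Edges on the axes then contribute nothing to the mixed areas. Therefore
$$M(P_j,S_j)=a_jd_j\quad(j\ge1),\qquad M(P_0,S_0)=Rd_0-\ell,$$
where
$$\ell=\sum_{e\subset\gamma}\ \min_{(u,v)\in S_0}\big(u\cdot\operatorname{height}(e)+v\cdot\operatorname{width}(e)\big). \tag{1}$$

For $j\geq 1$, exactly $k_j$ lattice points of the first quadrant satisfy $u+v<m_j$. Since $|S_j|>k_j$, we get $d_j\ge m_j$. Lemma 2 now gives
$$\sum_{j=1}^n a_jm_j+Rd_0-\ell\ \le\ Rd. \tag{2}$$

By (1), $\ell\le d_0(b+c)$. If $d_0\ge d+1$, then $Rd_0-\ell\ge(R-b-c)(d+1)>Rd$, contradicting (2). So $S_0\subset\Delta(d)$. This triangle has $d(d+3)/2+1$ lattice points, and $|S_0|\geq k_0+1$. Hence
$$\text{at most $k$ lattice points of $\Delta(d)$ are missing from $S_0$.} \tag{3}$$
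The hypotenuse of $\Delta(d)$ has $d+1>k$ lattice points, so it meets $S_0$. Thus $d_0=d$, and (2) becomes
$$\sum_{j=1}^n a_jm_j\le\ell. \tag{4}$$

### Step 3. Count by rows

For an integer $v$ with $0\le v\le b/t$, the row of $\Delta(d)$ at height $v$ has $d-v+1>k$ lattice points. By (3), it meets $S_0$. Let $(u_v,v)$ be the leftmost point of $S_0$ in this row. The $u_v$ points to its left are missing from $S_0$, so
$$\sum_v u_v\le k .$$

Subdivide the edges of $\gamma$ at the heights $t,2t,3t,\dots$. This does not change the sum (1). For the edges between heights $vt$ and $(v+1)t$, bound the minimum in (1) by its value at $(u_v,v)$. The heights of these edges add up to at most $t$, and $v=\lfloor h(x)/t\rfloor$ at their interior points. Therefore
$$\ell\ \le\ t\sum_v u_v+\int_0^c\Big\lfloor \frac{h(x)}t\Big\rfloor dx\ \le\ tk+\int_0^\infty\Big\lfloor \frac{f(x)}t\Big\rfloor dx .$$
Together with (4), this gives
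$$\sum_{j=1}^n\big(a_jm_j-tk_j\big)\ \le\ \int_0^\infty\Big\lfloor \frac{f(x)}t\Big\rfloor dx. \tag{5}$$

### Step 4. Choose $t$

For the left side of (5), write $a_j=t(m_j+\tau_j)$ with $0\le\tau_j<1$. Then
$$a_jm_j-tk_j=\frac{a_j^2}{2t}-\frac{a_j}2+\frac t2\,\tau_j(1-\tau_j)\ \ge\ \frac{a_j^2}{2t}-\frac{a_j}2 .$$

For the right side, let $g(y)$ be the length of $\{x\geq 0:f(x)\ge y\}$, for $y>0$. The curve $x=g(y)$ is the left boundary of the convex region above the graph of $f$, so $g$ is convex. Hence $g(vt)$ is at most the mean of $g$ over $[vt-t/2,\,vt+t/2]$, and
$$\int_0^\infty\Big\lfloor \frac ft\Big\rfloor dx=\sum_{v\ge1}g(vt)\ \le\ \frac1t\int_{t/2}^\infty g(y)\,dy=\frac1t\int_0^\infty\max\Big(f-\frac t2,\,0\Big)dx .$$

Let $A=a_1+\dots+a_n$ and take $t=2f(A)$. Since $f$ is decreasing, multiplying (5) by $t$ gives
$$\frac12\sum_{j=1}^n a_j^2-Af(A)\ \le\ \int_0^A\big(f(x)-f(A)\big)\,dx .$$
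Adding $Af(A)$ to both sides proves Theorem 1. ∎

## 5. Packings by other domains

This section is not needed for the main theorem. It shows that Theorem 1 also implies the general packing obstruction of [CH]. As in [H2] and [CH], we fill the given domain with dyadic cubes.

Let $Y$ be an open subset of $\mathbb R^4$, or a relatively compact open subset of a symplectic four-manifold equipped with a Riemannian metric. Let $V_\delta$ be the volume of the set of points of $Y$ within distance $\delta$ of $\partial Y$. The *inner Minkowski dimension* of $\partial Y$ is
$$4-\liminf_{\delta\to0}\frac{\log V_\delta}{\log\delta}.$$
We say that $Y$ *fully packs* $\operatorname{int}X_f$ if rescalings of $Y$ with volume arbitrarily close to $V$ embed symplectically in $\operatorname{int}X_f$.

**Corollary 3** ([CH, Theorem 5.2]). *Suppose that $\log f(x)/\log x\to-p$ as $x\to\infty$, where $1<p<2$. If $Y$ fully packs $\operatorname{int}X_f$, then $\partial Y$ has inner Minkowski dimension at least $2+2/p$.*

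*Proof.* Rescale so that $Y$ has volume $V$. If the conclusion fails, then $V_\delta=O(\delta^{4-D})$ for some $D$ with $3<D<2+2/p$.

We may assume that $Y\subset\mathbb R^4$. Otherwise, cover $\overline Y$ by the interiors of finitely many closed Darboux balls $B_i$. Replace $Y$ by the union of the sets $(Y\cap\operatorname{int}B_i)\setminus\bigcup_{l<i}B_l$, placed far apart in $\mathbb R^4$. This removes a null set, changes the metric by a bounded factor, and adds only pieces of smooth spheres to the boundary. The spheres contribute $O(\delta)$ to $V_\delta$, so the bound on $V_\delta$ persists.

Consider the maximal open dyadic cubes of side at most $1$ contained in $Y$. Those of side at least $2^{-r}$ cover almost every point of $Y$ at distance more than $2^{1-r}$ from $\partial Y$. So they miss a volume
$$\varepsilon_r=O(2^{-r(4-D)}).$$
For $r\ge1$, the number of cubes of side exactly $2^{-r}$ is at most $2^{4r}\varepsilon_{r-1}=O(2^{rD})$.

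An open cube of side $\sigma$ is symplectomorphic to a product of two open discs of area $\sigma^2$, which contains $T([0,\sigma^2]^2)$. Cutting this square along a diagonal gives two disjoint copies of $T(\Delta(\sigma^2))$ that fill the volume of the cube. So the cubes of side at least $2^{-r}$ give finitely many disjoint pieces $T(\Delta(a_j))$ in $Y$ with
$$\tfrac12\sum_j a_j^2=V-\varepsilon_r,\qquad \sum_j a_j\le A_r:=C\,2^{r(D-2)},$$
where $C$ does not depend on $r$.

Apply Theorem 1 to the rescalings of $Y$ that embed, and let the scale tend to $1$. This gives $V-\varepsilon_r\le\int_0^{A_r}f$. Hence, as $r\to\infty$,
$$\varepsilon_r\ \ge\ \int_{A_r}^\infty f\ \ge\ A_r\,f(2A_r)=A_r^{\,1-p+o(1)} .$$
Comparing exponents gives $4-D\le(p-1)(D-2)$, that is, $D\ge2+2/p$. This is a contradiction. ∎

If $Y$ is a finite disjoint union of bounded convex domains, or of interiors of compact manifolds with piecewise smooth boundary, then $V_\delta=O(\delta)$. Its dimension is then at most $3<2+2/p$. So Corollary 3 contains Theorems 1.2 and 1.4 of [CH]. The folding construction of [CH] and its results about the ECH capacities themselves are separate, and we do not reprove them.

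## References

Theorem numbers refer to the arXiv versions where these are listed.

[Be] D. N. Bernstein, *The number of roots of a system of equations*, Funct. Anal. Appl. 9 (1975), 183–185.

[Bi] E. Bishop, *Conditions for the analyticity of certain sets*, Michigan Math. J. 11 (1964), 289–304.

[Bir] P. Biran, *A stability property of symplectic packing*, Invent. Math. 136 (1999), 123–155.

[CCFHR] K. Choi, D. Cristofaro-Gardiner, D. Frenkel, M. Hutchings and V. G. B. Ramos, *Symplectic embeddings into four-dimensional concave toric domains*, J. Topol. 7 (2014); arXiv:1310.6647.

[CG] D. Cristofaro-Gardiner, *Symplectic embeddings from concave toric domains into convex ones*, J. Differential Geom. 112 (2019); arXiv:1409.4378.

[CH] D. Cristofaro-Gardiner and R. Hind, *Boundaries of open symplectic manifolds and the failure of packing stability*, arXiv:2307.01140.

[Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

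[CMM] D. Cristofaro-Gardiner, N. Magill and D. McDuff, *Curvy points, the perimeter, and the complexity of convex toric domains*, arXiv:2506.23498.

[CW] J. Chaidez and B. Wormleighton, *ECH embedding obstructions for rational surfaces*, arXiv:2008.10125.

[E] O. Edtmair, *Packing stability and the subleading asymptotics of symplectic Weyl laws*, arXiv:2509.15390.

[F] W. Fulton, *Introduction to Toric Varieties*, Ann. of Math. Studies 131, Princeton University Press, 1993.

[G] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.

[H1] M. Hutchings, *Quantitative embedded contact homology*, J. Differential Geom. 88 (2011), 231–266.

[H2] M. Hutchings, *ECH capacities and the Ruelle invariant*, arXiv:1910.08260.

[H3] M. Hutchings, *An elementary alternative to ECH capacities*, Proc. Natl. Acad. Sci. USA 119 (2022); arXiv:2201.03143.

[W] B. Wormleighton, *ECH capacities, Ehrhart theory, and toric varieties*, arXiv:1906.02237.
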